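\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\KK{{\mathbb K}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\QQ{{\mathbb Q}}
\newcommand\Cl{\operatorname{Cl}}
\newcommand\Spec{\operatorname{Spec}}
\newcommand\cone{\operatorname{cone}}
\newcommand\Gr{\operatorname{Gr}}

\begin{document}

\title[A direct classification of smooth intrinsic Grassmannians]
{A direct classification of smooth intrinsic Grassmannians of type $(2,n)$ with Picard number two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Qureshi and Wrobel classified the smooth projective varieties of Picard number two whose Cox ring is defined by the Pl\"ucker ideal of $\Gr(2,n)$. We give a short proof of their classification, in both the full and the non-full case. One determinant identity replaces the induction on $n$ and the use of the classification of intrinsic quadrics.
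\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This note concerns the classification of smooth projective varieties with a prescribed Cox ring. For $n\geq 4$ and $m\geq 0$, let
$$
R(n,m):=\KK[T_{ij},S_l;\ 1\leq i<j\leq n,\ 1\leq l\leq m]/I_{2,n},
$$
where $I_{2,n}$ is generated by the Pl\"ucker relations
$$
T_{ij}T_{rs}-T_{ir}T_{js}+T_{is}T_{jr},\qquad i<j<r<s.
$$
A normal projective variety $X$ with finitely generated divisor class group is an \emph{intrinsic Grassmannian of type $(2,n)$} if its Cox ring is $R(n,m)$, with all variables $\Cl(X)$-homogeneous. It is \emph{full} if $m=0$. The degrees $w_{ij}:=\deg(T_{ij})$ and $w_l:=\deg(S_l)$ are called the \emph{weights}. Together with the semiample cone, they determine $X$.

Qureshi and Wrobel \cite{QW} introduced these varieties as an extension of the weighted Grassmannians of Corti and Reid \cite{CR} to higher Picard number. Their main result is the following.

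\begin{theorem}[{\cite[Thm.~1.1]{QW}}]\label{thm:full}
Every smooth full intrinsic Grassmannian $X$ of type $(2,n)$ with Picard number two has $\Cl(X)\cong\ZZ^2$. For a suitable basis of $\Cl(X)$ and a suitable numbering of the indices, there are integers $4\leq k\leq n$ and $0=\alpha_k\leq\ldots\leq\alpha_n$ such that
\begin{equation}\label{eq:weights}
w_{ij}=
\begin{cases}
(1,0), & i<j<k,\\
(\alpha_j,1), & i<k\leq j,\\
(\alpha_i+\alpha_j-1,2), & k\leq i<j,
\end{cases}
\end{equation}
and the semiample cone is generated by $(1,0)$ and $(\alpha_n,1)$. Conversely, all such data are realized by smooth full intrinsic Grassmannians of type $(2,n)$ with Picard number two.
\end{theorem}

We give a new proof of this theorem and of its extension to arbitrary $m$, stated as Theorem~\ref{thm:general}. The proof in \cite{QW}, the only earlier one that we know of, is an induction on $n$. Its base case is taken from the classification of smooth intrinsic quadrics by Fahrner and Hausen \cite{FaHa}. A counting argument, with $n=5$ handled separately, finds an index that can be deleted, and a case distinction recovers the deleted weights.

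Our proof needs none of these steps. We write $w_{ij}=v_i+v_j$ and sort the vectors $v_i$ by a linear form vanishing on an ample class. With the right choice of sign, all $w_{in}$ lie on the positive side. For every $w_{1j}$ on the negative side, smoothness then gives
$$
2\det(v_1,v_j)=\det(w_{1j},w_{jn})-\det(w_{1j},w_{1n})=1-1=0.
$$
This forces all $w_{ij}$ on the negative side to coincide, see Lemma~\ref{lem:key}, and \eqref{eq:weights} can be read off. The lemma holds for every $m$, so it settles the non-full case as well. From the literature we use only the general facts on Cox rings in Remark~\ref{rem:cox} and the factoriality of the Pl\"ucker algebra.

\subsection*{Context and earlier work}
The model for results of this kind is Kleinschmidt's classification of smooth complete toric varieties of Picard number two \cite{Kl}; see \cite[Prop.~4.1]{HLU} for a proof via Cox rings in the projective case. Dividing the weights into two sides and expressing smoothness by determinants is the established method beyond the toric case \cite{BeHa,FaHaNi,FaHa,QW}. Our Section~\ref{sec:general} is a compact version, with proofs, of this known material. In particular, Lemma~\ref{lem:sum} is the rational form of the parametrization of gradings in \cite{CR} and \cite[Lemma~2.7]{QW}; compare also \cite{Ov}. In \cite{QW} it serves to compute the anticanonical class, but is not used for the classification. Proposition~\ref{prop:smooth} condenses \cite[Lemmas~2.10, 4.2, 4.4 and Remark~4.1]{QW}. The sorting step reflects the fact that a threshold graph has an isolated or a dominating vertex \cite{ChHa}. What we add is Lemma~\ref{lem:key} and the derivation of both theorems from it. For the consequences of the classification, among them the Fano criteria and Fujita's freeness conjecture, we refer to \cite{QW}.

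\tableofcontents

\section{Background on intrinsic Grassmannians}\label{sec:general}

The ground field $\KK$ is algebraically closed and has characteristic zero. Let $R$ be an integral $\KK$-algebra, graded by a finitely generated abelian group $K$, with a fixed finite system of homogeneous generators. Then $H:=\Spec\KK[K]$ acts on $\overline X:=\Spec R$. For $z\in\overline X$, let $W(z)\subseteq K$ consist of the degrees of the generators not vanishing at $z$. The isotropy group of $z$ is trivial if and only if $W(z)$ generates $K$. The set of semistable points of a class $u\in K$ is
$$
\widehat X:=\{z\in\overline X;\ u\in\cone(W(z))\},
$$
where cones are taken in $K_\QQ:=K\otimes\QQ$.

\begin{remark}\label{rem:cox}
We use the following standard facts; see \cite[Sections~1.6, 3.3.1 and 3.3.2]{ADHL}.
\begin{enumerate}
\item[(i)] Let $R$ be the Cox ring of a normal projective variety $X$ with $\Cl(X)=K$, and let $u$ be ample. Then $X=\widehat X/\!\!/H$, and $\overline X\setminus\widehat X$ has codimension at least two in $\overline X$. The semiample cone is the intersection of all $\cone(W(z))$ with $z\in\widehat X$, and its relative interior is the ample cone.
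\item[(ii)] In the setting of (i), the variety $X$ is smooth if and only if $\widehat X$ is smooth and $H$ acts freely on it.
\item[(iii)] Conversely, let $R$ be factorial, with the degrees of its generators in an open half-space of $K_\QQ$. Suppose that $\overline X\setminus\widehat X$ has codimension at least two and that $H$ acts freely on $\widehat X$. Then $\widehat X/\!\!/H$ is a normal projective variety with divisor class group $K$, Cox ring $R$ and ample class $u$.
\end{enumerate}
\end{remark}

From now on $R=R(n,m)$, and the generators are the variables. This ring is factorial \cite[Chapter~9]{Fu}. The variables are linearly independent and have degree one in the standard grading, so they are pairwise non-associated primes. The variety $\overline X$ is the product of the affine cone over $\Gr(2,n)$ with $\KK^m$, so it is singular exactly where all $T_{ij}$ vanish. We put $T_{ji}:=-T_{ij}$ and $w_{ji}:=w_{ij}$. Every permutation of $1,\ldots,n$ then induces an automorphism of $R$, which allows us to renumber the indices.

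\begin{lemma}\label{lem:sum}
There are $v_1,\ldots,v_n\in K_\QQ$ such that $w_{ij}=v_i+v_j$ holds in $K_\QQ$ for all $i\neq j$.
\end{lemma}

\begin{proof}
The three terms of a Pl\"ucker relation are non-zero homogeneous elements of $R$ with sum zero, so they have the same degree. Hence, for distinct $i,j\geq2$, the vector $w_{1i}+w_{1j}-w_{ij}$ does not change when $i$ or $j$ is replaced by a third index different from $1$. It is thus independent of $i$ and $j$. Call it $2v_1$, and put $v_i:=w_{1i}-v_1$ for $i\geq 2$.
\end{proof}

\begin{notation}\label{not:crossing}
Let $K$ have rank two, let $u\in K$ be a non-torsion element, and choose a linear form $\lambda$ on $K_\QQ$ with kernel $\QQ u$. We call a variable, and also its weight $w$, \emph{positive} or \emph{negative} according to the sign of $\lambda(w)$. Two distinct variables are \emph{adjacent} unless they are of the form $T_{ij},T_{rs}$ with four distinct indices. A \emph{crossing pair} consists of a negative and a positive variable that are adjacent.
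\end{notation}

The Pl\"ucker relations vanish on every coordinate axis and on the coordinate plane of any two adjacent variables. So these axes and planes lie in $\overline X$.

\begin{proposition}\label{prop:smooth}
In Notation~\ref{not:crossing}, the graded ring $R$ is the Cox ring of a smooth projective variety $X$ with divisor class group $K$ and ample class $u$ if and only if
\begin{enumerate}
\item[(a)] $u$ and all weights lie in a common open half-plane of $K_\QQ$, and no weight lies on $\QQ u$,
\item[(b)] there are at least two variables of each sign,
\item[(c)] the weights of every crossing pair form a $\ZZ$-basis of $K$, and
\item[(d)] all $S_l$ have the same sign.
\end{enumerate}
In this case $K\cong\ZZ^2$, and the semiample cone is bounded by the nearest rays on either side of $u$ that contain a weight.
\end{proposition}

\begin{proof}
We first show that (a) is necessary. As $X$ is projective, we have $R_0=\KK$, so no non-trivial monomial has degree zero. The weights therefore lie in an open half-plane, and so does $u$, which is a non-negative combination of them. If a weight lay on $\QQ u$, the non-zero points of its coordinate axis would belong to $\widehat X$. This contradicts Remark~\ref{rem:cox}~(ii), since one weight cannot generate $K$.

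Now assume (a). Then $z\in\widehat X$ holds if and only if some negative and some positive variable are non-zero at $z$. As the variables are pairwise non-associated primes, (b) says precisely that $\overline X\setminus\widehat X$ has codimension at least two.

At each $z\in\widehat X$, both members of some crossing pair are non-zero. Indeed, suppose that a negative $T_{ij}$ and a positive $T_{rs}$ are non-zero at $z$ and are not adjacent. By the Pl\"ucker relation, $T_{ir}$ or $T_{is}$ is non-zero at $z$. This variable is adjacent to both $T_{ij}$ and $T_{rs}$, and so forms a crossing pair with one of them. Conversely, for every crossing pair there is a point of $\widehat X$ at which only these two variables are non-zero. Thus (c) says precisely that $H$ acts freely on $\widehat X$, and (d) says precisely that $\widehat X$ is smooth. The equivalence now follows from Remark~\ref{rem:cox}.

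As $\widehat X$ is non-empty, there is a crossing pair, whence $K\cong\ZZ^2$. By Remark~\ref{rem:cox}~(i), the semiample cone contains the sector between the two nearest rays. If it were larger, some weight would be ample. This is impossible, because (a) holds for every ample class.
\end{proof}

\section{The classification in Picard number two}\label{sec:classification}

We now state the classification for arbitrary $m$, keeping the numbering of types and the parameters of \cite{QW}. All parameters are integers, and $i<j$ holds throughout the list.

\begin{theorem}[{\cite[Thm.~3.1]{QW}}]\label{thm:general}
Every smooth intrinsic Grassmannian $X$ of type $(2,n)$ with Picard number two has $\Cl(X)\cong\ZZ^2$. For a suitable basis of $\Cl(X)$ and a suitable numbering of the indices, its weights belong to one of the following types.

\smallskip\noindent
\textbf{Type 1.} Here $m\geq0$, $4\leq k\leq n$, $0\leq\alpha_k\leq\ldots\leq\alpha_n\leq a$ and $0\leq\beta_1\leq\ldots\leq\beta_m\leq a$. The $w_{ij}$ are given by \eqref{eq:weights}, and $w_l=(\beta_l,1)$. Both $(0,1)$ and $(a,1)$ are weights.

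\smallskip\noindent
\textbf{Type 2.} Here $m\geq0$, $0\leq\alpha\leq a$ and $0\leq\beta_1\leq\ldots\leq\beta_m\leq a$. The weights are $w_{ij}=(\alpha,1)$ for $j<n$, $w_{in}=(1,0)$ and $w_l=(\beta_l,1)$. Both $(0,1)$ and $(a,1)$ are weights.

\smallskip\noindent
\textbf{Types 3 and 4.} Here $4\leq k<n$ and $m\geq0$ in Type~3, while $k=3$ and $m\geq1$ in Type~4. The weights are $w_l=(1,0)$ and
$$
w_{ij}=(2,1)\ \text{ for } j<k,\qquad
w_{ij}=(1,1)\ \text{ for } i<k\leq j,\qquad
w_{ij}=(0,1)\ \text{ for } k\leq i.
$$

\noindent
\textbf{Type 5.} Here $m\geq2$ and $0=b_3\leq b_2\leq b_1\leq\alpha_4\leq\ldots\leq\alpha_n$. The weights are $w_l=(1,0)$ and $w_{ij}=(x_{ij},1)$, where $x_{12}=0$, $x_{13}=b_2$, $x_{23}=b_1$ and
$$
x_{ij}=\alpha_j-b_i\ \text{ for } i\leq3<j,\qquad
x_{ij}=\alpha_i+\alpha_j-b_1-b_2\ \text{ for } 4\leq i.
$$
All $x_{ij}$ are non-negative, and we put $a:=\max x_{ij}$.

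\smallskip\noindent
\textbf{Type 6.} Here $m\geq2$ and $0=\beta_1\leq\ldots\leq\beta_m=a$. The weights are $w_{ij}=(1,0)$ and $w_l=(\beta_l,1)$.

\smallskip\noindent
The semiample cone is $\cone((2,1),(1,1))$ in Types~3 and~4, and $\cone((1,0),(a,1))$ in the other types. Conversely, all these data are realized by smooth intrinsic Grassmannians of type $(2,n)$ with Picard number two.
\end{theorem}

\section{Proofs of the theorems in Sections \ref{sec:intro} and \ref{sec:classification}}

Consider a smooth intrinsic Grassmannian $X$ with Cox ring $R(n,m)$ and Picard number two. Then $K=\Cl(X)=\operatorname{Pic}(X)$ has rank two. Fix an ample class $u$ and a form $\lambda$ as in Notation~\ref{not:crossing}. By Proposition~\ref{prop:smooth}, we have $K\cong\ZZ^2$ and conditions (a)--(d) hold. Write $w_{ij}=v_i+v_j$ as in Lemma~\ref{lem:sum}, and number the indices such that
$$
\lambda(v_1)\leq\lambda(v_2)\leq\ldots\leq\lambda(v_n).
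$$
We may assume that $w_{1n}$ is positive: otherwise replace $\lambda$ by $-\lambda$ and reverse the numbering. Let $k$ be the least index such that $w_{1k}$ is positive. Then $2\leq k\leq n$, and the ordering shows that
\begin{equation}\label{eq:positive}
w_{ij}\text{ is positive whenever } i<j \text{ and } k\leq j.
\end{equation}
By (a), all pairs $(p,q)$ of a negative weight $p$ and a positive weight $q$ define the same orientation of $K_\QQ$. Let $\det$ be the determinant on the lattice $K$ with this orientation. Then (c) reads
\begin{equation}\label{eq:det}
\det(p,q)=1\quad\text{for the negative weight $p$ and the positive weight $q$ of any crossing pair.}
\end{equation}

\begin{lemma}\label{lem:key}
The weights $w_{ij}$ with $i<j<k$ are negative and all equal. In particular, $k\geq4$ implies $v_1=\ldots=v_{k-1}$.
\end{lemma}

\begin{proof}
We may assume $k\geq3$. Then $w_{12}$ is negative, so $\lambda(v_1)<0$ and $v_1\neq0$. For $1<j<k$, the negative variable $T_{1j}$ forms a crossing pair with each of $T_{jn}$ and $T_{1n}$. Hence
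$$
0=\det(w_{1j},w_{jn}-w_{1n})=\det(v_1+v_j,v_j-v_1)=2\det(v_1,v_j).
$$
So all $w_{ij}$ with $i<j<k$ lie on the line $\QQ v_1$. By (a), they lie on the same ray as $w_{12}$ and thus are negative. Each of them is primitive in $K$, because $T_{ij},T_{in}$ is a crossing pair. Therefore they are equal. If $k\geq4$, then for any distinct $i,j<k$ there is a third index $r<k$, and $v_i-v_j=w_{ir}-w_{jr}=0$.
\end{proof}

\begin{remark}\label{rem:coordinates}
Let $e\in K$, and let $W\subseteq K$ be a finite non-empty set on which $\det(e,\cdot)$ is constant, with value $1$ or $-1$. The elements of $W$ differ by integer multiples of $e$, and each of them completes $e$ to a basis of $K$. So in a suitable basis, we have $e=(1,0)$ and the elements of $W$ have the form $(x,1)$, the least $x$ being $0$. We call this \emph{normalizing $W$ along $e$}.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:full}]
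By (b), at least two of the $T_{ij}$ are negative, so \eqref{eq:positive} forces $k\geq4$. For $j\geq k$, we have $\det(w_{12},w_{1j})=1$ by \eqref{eq:det}. Normalizing these $w_{1j}$ along $w_{12}$ gives $w_{12}=(1,0)$ and $w_{1j}=(\alpha_j,1)$ with $\min\alpha_j=0$. Lemma~\ref{lem:key} now yields
\begin{equation}\label{eq:v}
v_i=(\tfrac12,0)\ \text{ for } i<k,\qquad
v_j=(\alpha_j-\tfrac12,1)\ \text{ for } j\geq k.
\end{equation}
This gives \eqref{eq:weights}, and renumbering $k,\ldots,n$ puts the $\alpha_j$ in increasing order. The only negative weight is $(1,0)$. As $(\alpha_i+\alpha_j-1)/2<\alpha_n$, the nearest ray containing a positive weight is that of $(\alpha_n,1)$. So the semiample cone is as claimed, by Proposition~\ref{prop:smooth}.

Conversely, the weights \eqref{eq:weights} are the pairwise sums of the vectors \eqref{eq:v}. They therefore make the Pl\"ucker relations homogeneous and define a $\ZZ^2$-grading of $R(n,0)$. Take $u=(\alpha_n+1,1)$. Then the $T_{ij}$ with $i<j<k$ lie on one side of $u$ and all other variables on the other, and (a) and (b) hold. Every crossing pair has weights $(1,0)$ and $(\alpha_j,1)$ for some $j$, which gives (c), and (d) is vacuous. So Proposition~\ref{prop:smooth} provides the desired variety.
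\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Suppose first that no $S_l$ is negative. Then $\det(w_{12},w_l)=1$ for all $l$, since (b) and \eqref{eq:positive} again force $k\geq 4$. We repeat the preceding proof, normalizing the $w_l$ together with the $w_{1j}$, $j\geq k$. After sorting the $S_l$, we obtain Type~1.

By (d), we may now assume that $m\geq1$ and that all $S_l$ are negative. Then \eqref{eq:positive} and \eqref{eq:det} give
\begin{equation}\label{eq:free}
\det(w_l,w_{ij})=1\quad\text{for all $l$ and all $i<j$ with $k\leq j$.}
\end{equation}

\smallskip\noindent
\emph{Case 1: $k=n$.} By Lemma~\ref{lem:key}, all $w_{ij}$ with $i<j<n$ equal $w_{12}$, and all $w_{in}$ equal $w_{1n}$. Moreover, $\det(w_{12},w_{1n})=\det(w_l,w_{1n})=1$. Normalizing $w_{12},w_1,\ldots,w_m$ along $w_{1n}$ and sorting the $S_l$ gives Type~2.

\smallskip\noindent
\emph{Case 2: $3\leq k<n$.} From $w_{12}=w_{1k}+w_{2n}-w_{kn}$ and \eqref{eq:free} we get $\det(w_l,w_{12})=1$. For $i\leq2$ and $j\geq k$, we also have $\det(w_l,w_{ij})=\det(w_{12},w_{ij})=1$. Expanding $w_l$ in the basis $w_{12},w_{ij}$ thus gives
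$$
w_l=w_{12}-w_{ij}\qquad\text{for all $l$, all $i\leq 2$ and all $j\geq k$.}
$$
Hence the $w_l$ coincide, $v_1=v_2$, and $v_k=\ldots=v_n$. Choose the basis of $K$ in which $w_{12}=(2,1)$ and $w_{1n}=(1,1)$. Using Lemma~\ref{lem:key} if $k\geq4$, we find
$$
w_l=(1,0),\qquad v_i=(1,\tfrac12)\ \text{ for } i<k,\qquad v_j=(0,\tfrac12)\ \text{ for } j\geq k.
$$
This is Type~3 or Type~4.

\smallskip\noindent
\emph{Case 3: $k=2$.} All $T_{ij}$ are positive, so $m\geq2$ by (b), and we can argue as in the toric case. If $w_l\neq w_{l'}$ for some $l,l'$, then by \eqref{eq:free} all $w_{ij}$ lie on the line $\QQ(w_l-w_{l'})$. As they all satisfy $\det(w_l,w_{ij})=1$, they coincide. Normalizing the $w_l$ along $w_{12}$ and sorting them gives Type~6.

Otherwise the $w_l$ coincide, and we normalize the $w_{ij}$ along $w_1$. Then $v_i=(c_i,\frac12)$ and $w_{ij}=(c_i+c_j,1)$ with $c_i\in\QQ$. After renumbering, $c_1\leq\ldots\leq c_n$ and hence $c_1+c_2=0$. The integers
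\begin{equation}\label{eq:five}
b_i:=c_3-c_i\ \text{ for } i\leq3,\qquad \alpha_j:=c_3+c_j\ \text{ for } j\geq4
\end{equation}
satisfy $b_1+b_2=2c_3$ and exhibit the weights as those of Type~5.

\smallskip
In every case we know which weights are negative and which are positive, so Proposition~\ref{prop:smooth} gives the stated semiample cone.

For the converse, note that in each type the $w_{ij}$ have the form $v_i+v_j$, so the weights define a $\ZZ^2$-grading of $R(n,m)$. For Types~1, 3 and~4 the $v_i$ are displayed above. For Type~5, solve \eqref{eq:five} with $c_3=(b_1+b_2)/2$. For Types~2 and~6, take $v_1=\ldots=v_{n-1}=w_{12}/2$ and $v_n=w_{1n}-v_1$.

Choose $u$ in the interior of the stated cone. This interior contains no weight, and every weight equals $(1,0)$ or has positive second coordinate. So (a) holds. Conditions (b) and (d) are immediate from the list. In Types~1, 2, 5 and~6, one side of $u$ consists of the variables of weight $(1,0)$, and every crossing pair has weights of the form $(1,0),(x,1)$. In Types~3 and~4, every crossing pair has weights of this form or has weights $(2,1),(1,1)$. So (c) holds, and Proposition~\ref{prop:smooth} completes the proof.
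\end{proof}

\end{document}
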